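\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cY{\mathcal Y}

\begin{document}

\title[Lifting $m$-isometries]{Every $m$-isometry lifts to a spectral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator $T$ on Hilbert space is an $m$-isometry when $T^{*n}T^n$ is a
polynomial in $n$ of degree less than $m$. Every $m$-isometry, whatever $m$, is
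similar to a restriction of $U\otimes(I+D)$, where $U$ is unitary and $D$ is the
backward shift with weights $1,\frac12,\frac13,\dots$. With no change of norm,
$T$ is a restriction of a normal operator plus a commuting quasinilpotent if and
only if its polynomial is invertible at all large real arguments. Nilpotents do
not suffice: there is a $3$-isometry that is not similar to a restriction of any
normal operator plus a commuting nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a complex Hilbert space $H$ is an \df{$m$-isometry} if
\[
 \sum_{j=0}^m(-1)^j\binom mj T^{*j}T^j=0 .
\]
This holds exactly when there is a polynomial $Q(s)=Q(T,s)$ of degree less than
$m$, with selfadjoint coefficients in $B(H)$, such that $T^{*n}T^n=Q(n)$ for
$n=0,1,2,\dots$. Comparing values at these integers gives
\[
 T^*Q(s)T=Q(s+1).
\]
In particular $T^*Q(-1)T=I$, so $T$ is bounded below. Write $A\succeq0$ if $A$ is
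positive semidefinite and $A\succ0$ if it is also invertible.

The operator $T$ \df{lifts} to $J$ if $XT=JX$ for some isometry $X$. It is
\df{similar to a part} of $J$ if $XT=JX$ for some operator $X$ that is bounded
below. An operator $J=N+Z$, with $N$ normal and $NZ=ZN$, is a \df{Jordan operator}
if $Z$ is nilpotent. It will be called \df{quasi-Jordan} if $Z$ is quasinilpotent.
Up to similarity, the quasi-Jordan operators are Dunford's spectral operators on
Hilbert space.

Lifting to Jordan operators began with the work of Helton \cite{H}, Ball and
Helton \cite{BH} and Agler \cite{A80,A82}, which includes the lifting theorem for
$3$-symmetric operators. Agler introduced $m$-isometries in \cite{A90}. Isometries
lift to unitaries, and Agler and Stankus \cite{AS} proved that $2$-isometries lift
to Brownian unitaries. Richter \cite{Ri} and Olofsson \cite{O} modeled
$2$-isometries on Dirichlet spaces defined by positive measures.

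For $m\ge3$ the theorems of this kind cover subclasses. McCullough and Russo
\cite{MR} proved that a $3$-isometry with $Q(s)=I+sB_1+s^2B_2$ lifts to
\[
 \begin{pmatrix}U&cU\\0&U\end{pmatrix}
\]
for some unitary $U$ precisely when $Q(s)\succeq c^{-2}B_2$ on all of $\bR$. This
condition already excludes the Dirichlet shift. Other subclasses have Brownian
extensions \cite{CS}, Dirichlet models \cite{GGR}, or invertible $m$-isometric
extensions \cite{BMMZ}. The general cyclic $m$-isometry has models built from
distributions \cite{AS,Ry}, and the growth criterion of Badea and M\"uller
\cite{BM} shows that every $m$-isometry is subscalar. Neither of these provides a
spectral measure.

The main result is a single model for all $m$-isometries of all orders. Define $D$
on $\ell^2$ by $(Dx)_j=x_{j+1}/(j+1)$ for $j\ge0$. Then $\|D^n\|=1/n!$. Hence, for
a unitary $U$, the operator
\begin{equation}\label{eq:J}
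 J=U\otimes(I+D)=
 \begin{pmatrix}
 U&U&0&0&\cdots\\
 0&U&\frac12U&0&\cdots\\
 0&0&U&\frac13U&\\
 \vdots&\vdots&&\ddots&\ddots
 \end{pmatrix}
\end{equation}
is quasi-Jordan.

\begin{theorem}[$m$-isometric lifting theorem]\label{thm:main}
Every $m$-isometry $T$ is similar to a part of an operator $J$ of the form
\eqref{eq:J}. When $T$ is invertible, one can arrange that $\sigma(J)=\sigma(T)$.
\end{theorem}

It follows that every $m$-isometry lifts to a spectral operator. Indeed, if
$XT=JX$ and $X=W|X|$ is bounded below, then $R=XW^*+I-WW^*$ is invertible and
$WT=(R^{-1}JR)W$. The second theorem determines when no similarity is needed.

\begin{theorem}\label{thm:iso}
An $m$-isometry $T$ lifts to a quasi-Jordan operator if and only if $Q(T,s)$ is
invertible for all sufficiently large real $s$.
\end{theorem}

For instance, every $3$-isometry of norm less than $1+\sqrt2$ has such a lifting,
and this constant is sharp (Corollary \ref{cor:norm}).

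Since $T$ satisfies an identity of finite order, one might expect a nilpotent to be
enough. Up to similarity this is so for $m\le2$. It is false for $m=3$, and hence
for all larger $m$.

\begin{theorem}\label{thm:no}
For each $\varepsilon>0$ there is a $3$-isometry $T$, with $\|T\|\le1+\varepsilon$
and $Q(T,s)\succ0$ for $s\ge0$, that is not similar to a part of any Jordan
operator. Nor is it similar to a part of a power bounded operator plus a commuting
nilpotent.
\end{theorem}

Thus the general $3$-isometry cannot be assembled from $2$-isometries and
nilpotents, and it has no Dirichlet or Sobolev model of finite order with positive
measures, even in an equivalent norm. Remark \ref{rem:models} makes this precise.
The decay $\|D^n\|=1/n!$ in Theorem \ref{thm:main} is also optimal, apart from a
geometric factor (Proposition \ref{prop:rate}).

As in \cite{MR}, liftings are obtained from Fej\'er--Riesz factorization. The
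difficulty is that $Q$ need not be positive on $\bR$. It is overcome by adding to
$Q$ an entire function of order $\frac12$ that transforms under $T$ as $Q$ does,
decays on the positive axis, and restores positivity. Section \ref{sec:factor}
factors functions of this kind. Section \ref{sec:similar} constructs the correction
and the model \eqref{eq:J}, and Section \ref{sec:iso} constructs the isometric
lifting. The equality of spectra and the necessity half of Theorem \ref{thm:iso}
are in Section \ref{sec:spectral}. Theorem \ref{thm:no} is proved in Section
\ref{sec:three}.

\section{Covariant Fej\'er--Riesz Factorization}\label{sec:factor}

A $B(H)$-valued function $F$ is \df{covariant} if $T^*F(z)T=F(z+1)$. An entire
function $F$ has \df{growth} $a>0$ if $\|F(z)\|\le Ce^{a\sqrt{|z|}}$ for some $C$.

\begin{proposition}\label{prop:factor}
Suppose $F$ is entire, covariant, of growth $a$, and $F(s)\succeq0$ for real $s$.
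Then there are a Hilbert space $\cY$, a unitary $U$ on $\cY$ and an entire function
$V:\bC\to B(H,\cY)$ of growth $a$ such that
\begin{equation}\label{eq:factor}
 F(s)=V(s)^*V(s)\quad(s\in\bR),\qquad V(z)T=UV(z+1)\quad(z\in\bC).
\end{equation}
\end{proposition}

The proof uses three tools. The first is Rosenblum's Fej\'er--Riesz theorem: a
$B(H)$-valued polynomial that is positive semidefinite on $\bR$ equals $W(s)^*W(s)$
there, for some $B(H)$-valued polynomial $W$ \cite[Chapter 6]{RR}.

The second is a Phragm\'en--Lindel\"of estimate. If $W$ is entire of some finite
growth, then
\begin{equation}\label{eq:PL}
 \|W(s)\|\le Ce^{a\sqrt{|s|}}\ \text{ on }\bR
 \quad\Longrightarrow\quad
 \|W(z)\|\le Ce^{\sqrt2\,a\sqrt{|z|}}\ \text{ on }\bC .
\end{equation}
To see this, apply the Phragm\'en--Lindel\"of principle to
$W(z)\exp(-\sqrt2\,a\sqrt{\mp iz})$ in the upper and lower half planes.

The third is averaging by a Banach limit, in the manner of Sz.-Nagy \cite{N}. For a
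Hilbert space $K$, let $\widehat K$ be the Hilbert space obtained from the bounded
sequences in $K$ with the form $\operatorname{LIM}\ip{x_n}{y_n}$. The shift
$(x_n)\mapsto(x_{n+1})$ induces a unitary on $\widehat K$. If $W_n:\bC\to B(H,K)$
are entire with a common bound $Ce^{a\sqrt{|z|}}$, then, by the Cauchy estimates,
$W(z)h=(W_n(z)h)_n$ defines an entire $B(H,\widehat K)$-valued function with the
same bound.

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Let $\|F(z)\|\le Ce^{a\sqrt{|z|}}$ and let $S_n$ be the Taylor polynomial of $F$ of
degree $2n-1$. Put
\[
 R=(n/a)^2,\qquad M=Ce^{\sqrt2\,n},\qquad e_n(s)=2M(s/R)^{2n}.
\]
The $j$th Taylor coefficient of $F$ is selfadjoint of norm at most $M(2R)^{-j}$.
So, for real $s$, we have $\|F(s)-S_n(s)\|\le e_n(s)$ if $|s|\le R$, and
$\|S_n(s)\|\le e_n(s)$ if $|s|\ge R$. Hence $S_n+e_nI\succeq0$ on $\bR$, and
$S_n+e_nI=W_n^*W_n$ there for a polynomial $W_n$. Moreover,
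\[
 e_n(s)\le2C\big(2a\sqrt{|s|}/n\big)^{4n}\le2Ce^{8a\sqrt{|s|}},
 \qquad \|S_n(s)\|\le2Ce^{a\sqrt{2|s|}},
\]
the last by the Cauchy estimates on the circle of radius $2|s|$. Thus $e_n\to0$
pointwise and, by \eqref{eq:PL}, the $W_n$ have a common growth bound. They define
an entire function $W:\bC\to B(H,K)$ of finite growth, where $K=\widehat H$, with
$W(s)^*W(s)=F(s)$.

Now let $V_n(z)=W(z-n)T^n$. By covariance, $V_n(s)^*V_n(s)=F(s)$ for real $s$.
Therefore \eqref{eq:PL} gives $\|V_n(z)\|\le\sqrt C\,e^{a\sqrt{|z|}}$ for all $n$.
Also $V_n(z)T=V_{n+1}(z+1)$. So \eqref{eq:factor} holds with $\cY=\widehat K$,
$V(z)h=(V_n(z)h)_n$ and $U$ the shift.
\end{proof}

\section{Lifting up to Similarity}\label{sec:similar}

This section proves the first assertion of Theorem \ref{thm:main}. Fix an
$m$-isometry $T$ and put $p=3m$.

Let $\cE_a$ be the set of entire scalar functions $\psi$, real on $\bR$, such that
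for every $P>0$ there is a $C_P$ with
\[
 |\psi(z+t)|\le C_P(1+t)^{-P}e^{a\sqrt{|z|}}\qquad(z\in\bC,\ t\ge0).
\]
Note that $\cE_a\cE_b\subseteq\cE_{a+b}$, and that multiplication by a real
polynomial maps $\cE_a$ into $\cE_b$ whenever $b>a$.

\begin{lemma}\label{lem:PW}
Let $G$ be a real, even Schwartz function whose Fourier transform is supported in
$[-\tau,\tau]$, and let $R\ge0$. Then $g(z)=G(\sqrt{z+R})$ belongs to $\cE_a$ for
every $a>\tau$.
\end{lemma}

\begin{proof}
Since $G$ extends to an even entire function with real Taylor coefficients, $g$ is
entire and real on $\bR$. The Paley--Wiener theorem gives
$|G(w)|\le C_P(1+|w|^2)^{-P}e^{\tau|\operatorname{Im}w|}$. If $w^2=z+t+R$ with
$t\ge0$, then
\[
 |\operatorname{Im}w|^2=\tfrac12\big(|w^2|-\operatorname{Re}w^2\big)\le|z|,
 \qquad 1+t\le(1+|z|)(1+|w|^2).
\]
These inequalities give the required bound.
\end{proof}

The next proposition supplies the correction to $Q$. In it, $\|A_kh\|$ measures how
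far $h$ is from the range of $T^k$.

\begin{proposition}\label{prop:correct}
There are a Hilbert space $\cY_0$ and operators $A_k:H\to\cY_0$, $k\in\bZ$, with
\[
 A_k=0\ \ (k\le0),\qquad A_kT=A_{k-1},\qquad \|A_k\|^2\le(1+|k|)^p,
\]
for which the following statements hold.
\begin{enumerate}[(i)]
\item For $\psi\in\cE_a$, the function
\[
 \Psi_\psi(z)=\sum_{k\ge1}\psi(z+k)A_k^*A_k
\]
is entire, covariant and of growth $a$.
\item Let $\Sigma\subseteq\bR$ be compact with $\Sigma+\bZ=\bR$, and let
$\delta,M>0$. There is a $C>0$ with this property. Suppose $F$ is a covariant
polynomial of degree less than $m$, with selfadjoint coefficients of norm at most
$M$, and $F\succeq\delta I$ on $\Sigma$. Suppose $\psi$ belongs to some $\cE_a$ and
\begin{equation}\label{eq:psi}
 \psi\le-C\ \text{ on }\Sigma,\qquad
 \psi(t)\le C^{-1}(1+|t|)^{-p-2}\ \text{ on }\bR.
\end{equation}
Then $F-\Psi_\psi\succeq0$ on $\bR$.
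\end{enumerate}
\end{proposition}

\begin{proof}
The proof adjoins $T^{-1}$ formally, as in \cite[Section 4]{MR}. The resulting forms
are now indefinite, and they are controlled by a weighted seminorm of the kind used
for inverse producing extensions in \cite{BM}.

As $T$ is injective, it extends to a linear bijection of a vector space
$\cV=\bigcup_{n\ge0}T^{-n}H$. For $x\in\cV$ put
\[
 |x|^2=\inf\Big\{\sum_{n\ge0}(1+n)^p\|h_n\|^2:\ x=\sum_{n\ge0}T^{-n}h_n\Big\},
 \qquad d(x)=\inf_{h\in H}|x-h|,
\]
where the sums are finite and $h_n\in H$. Both are quotient seminorms of an inner
product space, so both satisfy the parallelogram law. Let $\cY_0$ be the Hilbert
space obtained from $(\cV,d)$ and let $A_kh$ be the class of $T^{-k}h$. The three
displayed properties of the $A_k$ are immediate, and they imply (i).

Below, the constants $C_i$ depend only on $T,m,\Sigma,\delta$ and $M$. We have
$|T^jx|^2\le C_1(1+|j|)^p|x|^2$ for all $j\in\bZ$. For $j\ge0$ this follows by
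applying $T^j$ to each $h_n$, since $\|T^j\|^2=\|Q(j)\|$. For $j<0$ it follows by
shifting the index $n$. Consequently
\begin{equation}\label{eq:sumd}
 \sum_{j\in\bZ}(1+|\sigma+j|)^{-p-2}\,d(T^{-j}x)^2\le C_2|x|^2
 \qquad(\sigma\in\Sigma).
\end{equation}

For $\sigma\in\Sigma$, covariance shows that
$[T^{-n}h,T^{-n}g]_\sigma=\ip{F(\sigma-n)h}{g}$ is a well defined Hermitian form on
$\cV$. For $n,l\ge0$,
\begin{align*}
 \big|[T^{-n}h,T^{-l}g]_\sigma\big|
 &=\big|\ip{F(\sigma-n-l)T^lh}{T^ng}\big|\\
 &\le C_3\big((1+n)(1+l)\big)^{3(m-1)/2}\|h\|\,\|g\|.
\end{align*}
Since $\sum(1+n)^{3(m-1)-p}<\infty$, the Cauchy--Schwarz inequality gives
$|[x,y]_\sigma|\le C_4|x|\,|y|$. If $x=h+y$ with $h\in H$, then, because
$|h|\le\|h\|$,
\[
 [x,x]_\sigma\ge\delta\|h\|^2-2C_4\|h\|\,|y|-C_4|y|^2
 \ge\tfrac\delta4|x|^2-C_5|y|^2 .
\]
Minimizing $|y|$ over such decompositions yields
\begin{equation}\label{eq:coercive}
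 [x,x]_\sigma\ge\tfrac\delta4|x|^2-C_5\,d(x)^2 .
\end{equation}

Take $C=\max(C_5,4C_2/\delta)$. Given $s\in\bR$ and $h\in H$, write $s=\sigma-k$
with $\sigma\in\Sigma$ and $k\in\bZ$, and put $x=T^{-k}h$. By \eqref{eq:psi},
\eqref{eq:sumd} and \eqref{eq:coercive},
\begin{align*}
 \ip{\Psi_\psi(s)h}{h}&=\sum_{j\in\bZ}\psi(\sigma+j)\,d(T^{-j}x)^2\\
 &\le-C\,d(x)^2+\tfrac\delta4|x|^2\le[x,x]_\sigma=\ip{F(s)h}{h}.\qedhere
\end{align*}
\end{proof}

The polynomial $Q$ may fail to be positive between the integers. Averaging removes
this defect.

\begin{lemma}\label{lem:average}
There is an integer $L\ge1$ such that $\sum_{j=0}^{L-1}Q(s+j)\succeq\frac12I$ for
$0\le s\le1$.
\end{lemma}

\begin{proof}
Let $q(s)=\ip{Q(s)h}{h}$ and $\mu=\max_{[0,L]}|q|$. By rescaling and equivalence of
norms on the polynomials of degree less than $m$, there are $c_1,c_2>0$, depending
only on $m$, such that $|q'|\le c_1\mu/L$ on $[0,L]$ and $\int_0^L|q|\ge c_2L\mu$.
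As $q(j)\ge0$ for $j=0,1,2,\dots$,
\[
 \sum_{j=0}^{L-1}q(j)\ge(c_2L-c_1)\mu,\qquad
 \Big|\sum_{j=0}^{L-1}\big(q(s+j)-q(j)\big)\Big|\le c_1\mu .
\]
If $L\ge3c_1/c_2$, then $\sum q(s+j)\ge\frac12\sum q(j)\ge\frac12\|h\|^2$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Let $F$ be the covariant polynomial in Lemma \ref{lem:average}, and let $C$ be the
constant that Proposition \ref{prop:correct} provides for $F$ and $\Sigma=[0,1]$.
Choose $G$ as in Lemma \ref{lem:PW} with $G(0)=1$. After a dilation,
$\tau<\frac18$ and $G\ge\frac12$ on $[0,1]$. Then $\psi(z)=-4C\,G(\sqrt z)^2$ lies
in $\cE_{1/4}$ and satisfies \eqref{eq:psi}. So Proposition \ref{prop:factor}
applies to $F-\Psi_\psi$ and gives $U$ and $V$, with
$\|V(z)\|\le C'e^{\sqrt{|z|}/4}$. Since $\psi\le0$ on $\bR$, we have
$V(0)^*V(0)\succeq\frac12I$.

Write $\Delta V(z)=V(z+1)-V(z)$. For $j\ge1$,
\[
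 \Delta^jV(0)=\frac{j!}{2\pi i}\int_{|z|=16j^2}\frac{V(z)\,dz}{z(z-1)\cdots(z-j)},
\]
and therefore $j!\,\|\Delta^jV(0)\|\le C'(j!)^2e^j(8j^2)^{-j}\le C'(e/8)^j$. Hence
\[
 Xh=\big(j!\,\Delta^jV(0)h\big)_{j\ge0}
\]
defines an operator $X:H\to\cY\otimes\ell^2$ that is bounded and bounded below. By
\eqref{eq:factor},
\[
 \Delta^jV(0)T=U\Delta^jV(1)=U\big(\Delta^jV(0)+\Delta^{j+1}V(0)\big).
\]
Multiplying by $j!$ gives $XT=\big(U\otimes(I+D)\big)X$.
\end{proof}

\section{Lifting Isometrically}\label{sec:iso}

This section proves the sufficiency half of Theorem \ref{thm:iso}. Let $\cC$ be the
set of operators $X^*X$ such that $XT=JX$ for some quasi-Jordan $J$. Finite direct
sums and tensor products of quasi-Jordan operators are quasi-Jordan. In particular,
$\cC$ is closed under addition.

\begin{proposition}\label{prop:iso}
If $Q(s)$ is invertible for all large real $s$, then $I\in\cC$.
\end{proposition}

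The plan is to choose $\psi$ so that both $I-\Psi_\psi(0)$ and $\Psi_\psi(0)$ lie in
$\cC$. The two terms are treated in turn.

\subsection{A translation operator}
For $b>0$ and $0<\eta\le1$, the \df{weight with parameters} $(b,\eta)$ is the
sequence $\kappa$ on $\bZ$ given by $\kappa_0=1$ and $\kappa_j=\eta e^{-b\sqrt{|j|}}$
for $j\ne0$. It satisfies
\begin{equation}\label{eq:slow}
 \kappa_{j+l}\le\eta^{-1}e^{b\sqrt{|l|}}\kappa_j .
\end{equation}
For a sequence $\lambda$ on $\bZ$, write $(\lambda*F)(z)=\sum_j\lambda_jF(z+j)$. If
$\lambda$ is real and $\sum|\lambda_j|e^{a\sqrt{|j|}}<\infty$, this operation
preserves $\cE_a$.

Let $\cG$ be the closure of the polynomials in $\ell^2(\bZ,\kappa)$, and define $B$
on $\cG$ by $(Bf)(j)=f(j+1)$. By \eqref{eq:slow}, $B$ is invertible and
$\|B^l\|^2\le\eta^{-1}e^{b\sqrt{|l|}}$ for $l\in\bZ$.

\begin{lemma}\label{lem:B}
The operator $B-I$ is quasinilpotent. If $b\ge3a$, then
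\begin{enumerate}[(i)]
\item an entire function of growth $a$ with values in a Hilbert space $\cY$
restricts on $\bZ$ to an element of $\cY\otimes\cG$; and
\item $(\kappa*F)(0)\in\cC$ for every $F$ as in Proposition \ref{prop:factor}.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is an instance of the non-quasianalytic functional calculus of
\cite{W}. Let $\zeta_0\in\bC\setminus\{1\}$. Multiplying $(\zeta-\zeta_0)^{-1}$ by a
Gevrey cutoff of order less than $2$ gives a function $\varphi$ on $\bT$ with
$\widehat\varphi(l)=O(e^{-b\sqrt{|l|}})$ such that $u=1-(\zeta-\zeta_0)\varphi$
vanishes near $1$. Then $\sum_l\widehat u(l)l^n=0$ for all $n\ge0$. So
$\sum_l\widehat u(l)B^l$ annihilates the polynomials and is therefore zero. Hence
$\sum_l\widehat\varphi(l)B^l$ inverts $B-\zeta_0$.

The Taylor polynomials of a function of growth $a$ are bounded by a fixed multiple of
$e^{a\sqrt{2|z|}}$. Since $b>2\sqrt2\,a$, dominated convergence gives (i). For (ii),
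take $U$ and $V$ from Proposition \ref{prop:factor} and put
$Xh=(V(j)h)_{j\in\bZ}\in\cY\otimes\cG$. Then $XT=(U\otimes B)X$ and
$X^*X=\sum_j\kappa_jF(j)$.
\end{proof}

\subsection{Orbit sequences}
Let $\cW$ be the set of functions $w$ for which there are a quasi-Jordan operator $J$
and a vector $e$ with
\[
 w(k)=\|J^{k-1}e\|^2\qquad(k=1,2,\dots).
\]
This set contains the positive constants and is closed under sums and products.

\begin{lemma}\label{lem:W}
If $\psi\in\cE_a\cap\cW$, then $\Psi_\psi(0)\in\cC$.
\end{lemma}

\begin{proof}
Take $J$ and $e$ for $\psi$, and let $S$ be the bilateral shift, $Sf_k=f_{k+1}$. Put
$Xh=\sum_{k\ge1}J^{k-1}e\otimes A_kh\otimes f_k$. Then $X^*X=\Psi_\psi(0)$ and
$XT=(J\otimes I\otimes S)X$.
\end{proof}

Members of $\cW$ are nonnegative at the positive integers, but they can be negative
on a set that meets every coset of $\bZ$.

\begin{lemma}\label{lem:r}
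Let $L\ge1$ be an odd integer, let $0<\varepsilon<\frac12$, and put
\begin{equation}\label{eq:Sigma}
 \Sigma=[-\varepsilon,\varepsilon]\cup[L-1+\varepsilon,L-\varepsilon].
\end{equation}
There is a real polynomial $r\in\cW$, of odd degree and with positive leading
coefficient, such that $r<0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Write $n=k-1$. For $0<c\le1$ let $u(x)=\sqrt{2c-c^2x}$. On $L^2(0,1)\oplus L^2(0,1)$
let $N$ be multiplication by $\sqrt x$, let $Z(f,g)=(0,f/u)$, and let
$e=(u,c\sqrt x)$. Then
\[
 \|(N+Z)^ne\|^2=\int_0^1\big(x^nu(x)^2+(n+cx)^2x^{n-1}\big)\,dx=n+2c .
\]
Adding constants shows that $n+c\in\cW$ for every $c>0$.

Next let $N$ be multiplication by $\sqrt x$ on
$L^2\big((0,1),(1-x)^{L-1}dx\big)\otimes\bC^{L+1}$. Let $Z$ be a forward weighted
shift on the second factor and $e$ a constant multiple of its first basis vector.
For any $\gamma_0,\dots,\gamma_L>0$, the constant and the weights can be chosen so
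that
\[
 \|(N+Z)^ne\|^2=\sum_{j=0}^{\min(n,L)}\gamma_j\,(n)_j^2\,\frac{(n-j)!}{(n+L-j)!},
\]
where $(n)_j=n(n-1)\cdots(n-j+1)$. Multiplying by $(n+1)\cdots(n+L)$ shows that
$\sum_{j=0}^L\gamma_j(n)_j(n+L)_j\in\cW$. Taking $\gamma_L=1$ and the other
$\gamma_j$ small gives monic polynomials $\tilde\pi\in\cW$ of degree $2L$ that are
arbitrarily close to
\[
 \pi(k)=\prod_{i=1-L}^{L}(k-i).
\]
The polynomial $t\pi(t)$ is negative on $(L-1,L)$ and, since $L$ is odd, nonpositive
on $[-1,1]$. So $t-\frac12+\Lambda t\pi(t)<0$ on $\Sigma$ for a large $\Lambda>0$.
Take $r(t)=t-\frac12+\Lambda t\tilde\pi(t)$ with $\tilde\pi$ close enough to $\pi$.
\end{proof}

\subsection{A proof of Proposition \ref{prop:iso}}
Since $Q(n)\succ0$ for $n=0,1,2,\dots$, the hypothesis and continuity give
$Q(s)\succ0$ for all large $s$. Hence there are $\delta>0$ and a set $\Sigma$ as in
\eqref{eq:Sigma} on which $Q\succeq2\delta I$. Note that $\Sigma+\bZ=\bR$. Let $M$
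exceed the norms of the coefficients of $Q$, and let $C$ be the constant in
Proposition \ref{prop:correct} for $\Sigma,\delta,M$.

Take $r$ from Lemma \ref{lem:r} and let $\rho$ be its degree. Choose $R>1$ and $c>0$
such that
\begin{equation}\label{eq:left}
 r(t)\le-c(1+|t|)^\rho\qquad(t\le-R),
\end{equation}
and put $\|f\|_*=\sup_{t\ge-R}(1+|t|)^{p+2+\rho}|f(t)|$. This is finite for $f$ in
any $\cE_a$. Pick a real $f\in C_c^\infty(-R,\infty)$, supported where $r<0$, with
$rf^2\le-3C$ on $\Sigma$. Every real $\chi$ for which $\|\chi-f^2\|_*$ is small
enough satisfies
\begin{equation}\label{eq:chi}
 r\chi\le-2C\ \text{ on }\Sigma,\qquad
 r(t)\chi(t)\le(2C)^{-1}(1+|t|)^{-p-2}\ \text{ for }t\ge-R .
\end{equation}

The function $u\mapsto f(u^2-R)$ is a limit in the Schwartz space of real, even
functions with compactly supported Fourier transform. By Lemma \ref{lem:PW} there is
thus a $g$, in some $\cE_{a_1}$, with $\|g^2-f^2\|_*$ as small as desired. Let
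$\kappa'$ be the weight with parameters $(3a_1,\eta_1)$ and put $\chi=\kappa'*g^2$.
Then $\chi-g^2$ is $\eta_1$ times a fixed element of $\cE_{2a_1}$. So $g$ and
$\eta_1$ can be fixed in such a way that \eqref{eq:chi} holds.

The function $\chi$ is nonnegative on $\bR$. It lies in $\cW$, because
$\chi(k)=\|B^kg\|^2$ for the operator $B$ of Lemma \ref{lem:B} associated with
$\kappa'$. By \eqref{eq:slow}, $\chi(t+l)\le\eta_1^{-1}e^{3a_1\sqrt{|l|}}\chi(t)$.
Put $\psi=r\chi$ and $a=3a_1+1$. Then $\psi\in\cE_a\cap\cW$ and, for some $C'$,
\begin{equation}\label{eq:translate}
 |\psi(t+l)|\le C'e^{a\sqrt{|l|}}(1+|t|)^\rho\chi(t)\qquad(t\in\bR,\ l\in\bZ).
\end{equation}

Now let $\kappa$ be the weight with parameters $(3a,\eta)$. In the convolution
algebra of real sequences normed by $\sum|\lambda_l|e^{a\sqrt{|l|}}$, the element
$\kappa$ tends to the identity as $\eta\to0$. For small $\eta$ it therefore has an
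inverse $\lambda$, which also tends to the identity. Put
\[
 Q_0=\lambda*Q,\qquad \psi_0=\lambda*\psi\in\cE_a .
\]
Then $Q_0$ is a covariant polynomial of degree less than $m$ whose selfadjoint
coefficients tend to those of $Q$. By \eqref{eq:translate},
\[
 |\psi_0(t)-\psi(t)|\le\theta(\eta)\,(1+|t|)^\rho\chi(t)\qquad(t\in\bR),
\]
where $\theta(\eta)\to0$. For small $\eta$, Equation \eqref{eq:left} now gives
$\psi_0\le0$ on $(-\infty,-R]$. On $[-R,\infty)$ the difference is at most
$\theta(\eta)\|\chi\|_*(1+|t|)^{-p-2}$. In view of \eqref{eq:chi}, we can fix $\eta$
so that $Q_0$ and $\psi_0$ satisfy the hypotheses of Proposition
\ref{prop:correct}(ii).

It follows that $F=Q_0-\Psi_{\psi_0}$ is covariant, of growth $a$, and positive
semidefinite on $\bR$. All sums involved converge absolutely, so
$\kappa*F=Q-\Psi_\psi$. By Lemmas \ref{lem:B} and \ref{lem:W},
\[
 I=Q(0)=(\kappa*F)(0)+\Psi_\psi(0)\in\cC .
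\]
This proves the proposition. \qed

\section{Spectral Constraints on a Lifting}\label{sec:spectral}

This section completes the proofs of Theorems \ref{thm:main} and \ref{thm:iso}, and
shows that the decay of $\|D^n\|$ cannot be essentially improved.

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}]
Let $T$ be invertible, and let $XT=JX$ with $X$ bounded below and $J$ as in
\eqref{eq:J}. Since $\|T^n\|^2=\|Q(n)\|$ for all $n\in\bZ$, we have
$\sigma(T)\subseteq\bT$. Let $P$ be the spectral projection of $U$ for a compact set
disjoint from $\sigma(T)$. Then $(P\otimes I)X$ intertwines $T$ with the restriction
of $J$ to the range of $P\otimes I$. These operators have disjoint spectra, so
$(P\otimes I)X=0$. Hence $U$ may be replaced by its restriction to the spectral
subspace for $\sigma(T)$, and then $\sigma(J)=\sigma(U)\subseteq\sigma(T)$.
Conversely, each point of $\sigma(T)$ is a boundary point. It is thus an approximate
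eigenvalue of $T$, and so of $J$.
\end{proof}

For a quasi-Jordan operator $N+Z$, the spectral projections of $N$ commute with $Z$
by Fuglede's theorem.

\begin{lemma}\label{lem:local}
Let $T$ be an $m$-isometry and $XT=JX$, where $J=N+Z$ is quasi-Jordan. The range of
$X$ lies in the spectral subspace of $N$ for the closed unit disc. If
$x\in\bigcap_kT^kH$, then $Xx$ lies in the spectral subspace for $\bT$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection for $\{|z|\ge\rho\}$, where $\rho>1$. On its range
the negative powers of $J$ decay exponentially, so $PXx=J^{-k}PXT^kx\to0$ for every
$x$. Now suppose $x=T^kx_k$ for each $k$, and let $P$ correspond to $\{|z|\le\rho\}$,
where $\rho<1$. Since $\|x_k\|^2=\ip{Q(-k)x}{x}$ grows at most polynomially,
$PXx=J^kPXx_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Sufficiency is Proposition \ref{prop:iso}. For necessity, let $XT=JX$ with $X$ an
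isometry and $J=N+Z$ quasi-Jordan. We first show that
\begin{equation}\label{eq:hyper}
 \ip{Q(s)x}{x}>0\qquad\text{for } s\in\bR\text{ and } 0\ne x\in\bigcap_kT^kH .
\end{equation}
On the spectral subspace for $\bT$, which contains $Xx$, the operator $N$ is unitary
and $J=Ne^Y$, where $Y=\log(I+N^*Z)$ is quasinilpotent and commutes with $N$. The
entire function $\ip{e^{zY}Xx}{e^{\bar zY}Xx}-\ip{Q(z)x}{x}$ has exponential type
zero and vanishes at $0,1,2,\dots$. By Carlson's theorem it is zero, and
\eqref{eq:hyper} follows.

Suppose $Q(s)$ fails to be invertible for arbitrarily large $s$. Recall that
$Q(s+k)=T^{*k}Q(s)T^k$ and that $T^k$ is bounded below. So there are $s_n\in[0,1]$
and unit vectors $x_n\in T^nH$ with $\ip{Q(s_n)x_n}{x_n}\le1/n$. Passing to a
subsequence, assume $s_n\to s$.

Let $T,X,N,Z$ act termwise on the sequence spaces of Section \ref{sec:factor}. This
produces an $m$-isometry $\widehat T$ on $\widehat H$ that again lifts to a
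quasi-Jordan operator. As $T^k$ is bounded below, the unit vector $x=(x_n)$ lies in
the range of $\widehat T^k$ for every $k$. But $\ip{Q(\widehat T,s)x}{x}\le0$, which
contradicts \eqref{eq:hyper} for $\widehat T$.
\end{proof}

In the model \eqref{eq:J}, the quasinilpotent part $Z$ satisfies
$\|Z^n\|^{1/n}=O(1/n)$. By the next proposition, $o(1/n)$ is impossible even for the
Dirichlet shift, for which $\|T^n1\|^2=n+1$.

\begin{proposition}\label{prop:rate}
Suppose the $m$-isometry $T$ is similar to a part of $U+Z$, where $U$ is unitary,
$UZ=ZU$ and $n\|Z^n\|^{1/n}\to0$. Then $\ip{Q(s)h}{h}$ has even degree for every
$h\ne0$.
\end{proposition}

\begin{proof}
Let $X$ be the intertwiner and put $Y=U^*Z$ and
\[
 v(z)=(I+Y)^zXh=\sum_{j\ge0}\binom zjY^jXh .
\]
For each $\varepsilon>0$ we have $\|Y^j\|\le C_\varepsilon\varepsilon^j/j!$. Also
$|\binom zj|\le2^j(|z|^j+j^j)/j!$. Hence $v$ has growth $a$ for every $a>0$. Since
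$\|v(n)\|=\|XT^nh\|$ and $v(n+t)=(I+Y)^tv(n)$, the function $v$ is polynomially
bounded on $[0,\infty)$. Thus $v(w^2)$ has exponential type zero and is polynomially
bounded on $\bR$, so $v$ is a polynomial. Finally, $\ip{Q(n)h}{h}$ is comparable to
$\|v(n)\|^2$, which has even degree.
\end{proof}

\section{$3$-Isometries}\label{sec:three}

For $m=3$, the criterion of Theorem \ref{thm:iso} follows from a bound on the norm.

\begin{corollary}\label{cor:norm}
Every $3$-isometry of norm less than $1+\sqrt2$ lifts to a quasi-Jordan operator.
There is one of norm $1+\sqrt2$ that does not.
\end{corollary}

\begin{proof}
Choose $\rho\in[1,3+2\sqrt2)$ and $c>0$ with $cI\preceq T^*T\preceq\rho I$. For a
unit vector $h$ let $q(s)=\ip{Q(s)h}{h}$ and $\theta=q(1)\in[c,\rho]$. Interpolating
at $0,1,2$ and using $q(2)\le\rho\theta$ gives, for $0\le s\le1$,
\[
 2q(s)\ge(1-s)(2-s)+\theta s\big(2(2-s)-\rho(1-s)\big).
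\]
The right side is affine in $\theta$ and nonnegative at $\theta=0$. At $\theta=\rho$
it equals $2-(\rho-3)u+u^2$ with $u=(\rho-1)s$, which is at least
$\gamma=2-(\rho-3)^2/4>0$. Hence $2Q(s)\succeq(c\gamma/\rho)I$ on $[0,1]$. By
covariance, $Q(s)\succ0$ for all $s\ge0$.

For the second assertion, take the bilateral shift on $\ell^2(\bZ,(n-s_0)^2)$ with
$s_0=1-1/\sqrt2$. It is a $3$-isometry of norm $1+\sqrt2$, and $Q(s)$ has a kernel
for every $s\in s_0+\bZ$.
\end{proof}

Theorem \ref{thm:no} is proved by finding an inequality that Jordan operators impose
and then building weighted shifts that violate it. Below, $0^0=1$.

\subsection{An inequality for parts of Jordan operators}

\begin{lemma}\label{lem:ineq}
Suppose the $m$-isometry $T$ is similar to a part of $J=N+Z$, where $NZ=ZN$,
$Z^{k+1}=0$, and $N$ is normal or power bounded. There is a constant $C$ with this
property. If $y_0,\dots,y_l\in H$ and nonnegative integers $d_0=0,d_1,\dots,d_l$
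satisfy
\begin{equation}\label{eq:relation}
 \sum_{i=0}^ld_i^{\,j}\,T^{d_i}y_i=0\qquad(0\le j\le k),
\end{equation}
then $\|y_0\|\le C\sum_{i\ge1}\|y_i\|$.
\end{lemma}

\begin{proof}
Let $XT=JX$ with $X$ bounded below. By Lemma \ref{lem:local}, a normal $N$ may be
assumed to be a contraction, so $N$ is power bounded in either case. Expanding
$N^d=(J-Z)^d$ gives
\[
 N^dJ^k=\sum_{j=0}^k\binom dj(-Z)^jJ^{k-j}J^d .
\]
Each $\binom dj$ is a polynomial in $d$ of degree at most $k$. So
\eqref{eq:relation} implies $\sum_iN^{d_i}XT^ky_i=0$. The term with $i=0$ is
$XT^ky_0$, and $XT^k$ is bounded below.
\end{proof}

\subsection{A quadratic with many zeros}

\begin{lemma}\label{lem:quadratic}
Let $k\ge1$. There are finite dimensional Hilbert spaces $E_-\subseteq E$, a
Hermitian form $P_s$ on $E$ depending quadratically on $s$, an integer $R>0$,
integers $s_0,\dots,s_l\in[-R,s_0]$ and vectors $x_0,\dots,x_l$ with the following
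properties. Here $P_s(x)$ means $P_s(x,x)$, and $E_s$ means $E_-$ if $s<0$ and $E$ if
$s\ge0$.
\begin{enumerate}[(i)]
\item For $s\ge-R$ the form $P_s$ is positive definite on $E_s$, and
$|\partial_sP_s(x)|\le C_0P_s(x)$ for $x\in E_s$, with $C_0$ independent of $s$ and
$x$.
\item $x_i\in E_{s_i}$, and $\sum_is_i^{\,j}x_i=0$ for $0\le j\le k$.
\item $P_{s_0}(x_0)\ge1$ and $\sum_{i\ge1}P_{s_i}(x_i)^{1/2}\le1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a form of high degree on $\bC^2$ and then lower the degree. Let
$n=2k+6$ and $R=n^2$. Define real polynomials $\alpha_1,\beta_1$, of degrees $n$ and
$n-1$, by
\[
 \prod_{a=1}^n(a+w)^2=\alpha_1(-w^2)+w\beta_1(-w^2).
\]
They are coprime, because $w$ and $-w$ cannot both be zeros of the left side.
Multiplying the identities for $w$ and $-w$ gives
\begin{equation}\label{eq:square}
 \alpha_1(s)^2+s\beta_1(s)^2=\prod_{a=1}^n(s+a^2)^2,
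\end{equation}
and putting $w=-a$ gives
\begin{equation}\label{eq:ratio}
 \alpha_1(-a^2)=a\beta_1(-a^2)\ne0\qquad(a=1,\dots,n).
\end{equation}
Let $q(s)=\prod_{b=1}^{2n-2}(s-b)$. By coprimality there are polynomials
$\alpha_2,\beta_2$ of degree less than $n$ with $\alpha_1\beta_2-\alpha_2\beta_1=q$.
Form the rows $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$.

Let $(s_i,\xi_i)$, $1\le i\le l$, list the following pairs in $\bZ\times\bC^2$. For
$a=1,\dots,n$ take $(-a^2,e_1)$. For $b=1,\dots,2n-2$ take one pair $(b,\xi)$ with
$\xi\ne0$ and $\alpha(b)\xi=\beta(b)\xi=0$. Then
\begin{equation}\label{eq:zeros}
 |\alpha(s_i)\xi_i|^2+s_i|\beta(s_i)\xi_i|^2=0\qquad(1\le i\le l).
\end{equation}

\emph{Claim.} If $v=(v_1,v_2)$ is a row of polynomials of degree at most $n+k$ and
$v(s_i)\xi_i=0$ for $1\le i\le l$, then $v=0$.

At a zero of $q$ the rows $v,\alpha,\beta$ annihilate a common nonzero vector. So
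\[
 \varphi_1=(v_1\beta_2-v_2\beta_1)/q,\qquad\varphi_2=(v_2\alpha_1-v_1\alpha_2)/q
\]
are polynomials of degree at most $k+2$, and $v=\varphi_1\alpha+\varphi_2\beta$. Since
$v_1(-a^2)=0$, Equation \eqref{eq:ratio} shows that
$w\varphi_1(-w^2)+\varphi_2(-w^2)$ vanishes at $w=1,\dots,n$. Its degree is at most
$2k+5<n$, so it is zero. Separating odd and even parts gives
$\varphi_1=\varphi_2=0$, which proves the claim.

Let $E=(\bC^2)^{n+1}$ and $E_-=(\bC e_1)^{n+1}$. For $\xi\in\bC^2$ and
$x=(x^{(0)},\dots,x^{(n)})\in E$ put
\[
 \iota(s)\xi=(\xi,s\xi,\dots,s^n\xi),\qquad
 K(s)x=\big(x^{(j+1)}-sx^{(j)}\big)_{0\le j<n}.
\]
The kernel of $K(s)$ is the range of $\iota(s)$. Let $\mathsf a,\mathsf b$ be the
linear functionals on $E$ with $\mathsf a\iota(s)=\alpha(s)$ and
$\mathsf b\iota(s)=\beta(s)$. Put $s_0=2n$ and $x_0=\iota(s_0)e_1$.

Suppose $W$ is a polynomial of degree at most $k$ with values in the dual of $E$, and
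$W(s_i)\iota(s_i)\xi_i=0$ for $1\le i\le l$. The claim gives $W\iota=0$, so
$W(s_0)x_0=0$. By duality, $(s_0^{\,j}x_0)_{j=0}^k$ lies in the span of the vectors
$(s_i^{\,j}\iota(s_i)\xi_i)_{j=0}^k$. Hence (ii) holds for suitable scalar multiples
$x_i$ of $\iota(s_i)\xi_i$.

With the $x_i$ now fixed, define, for $\eta,\Lambda>0$,
\[
 P_s(x)=|\mathsf ax|^2+s|\mathsf bx|^2+2\eta\|x\|^2+\Lambda\|K(s)x\|^2 .
\]
By \eqref{eq:square}, $P_{s_0}(x_0)\ge1$. By \eqref{eq:zeros},
$P_{s_i}(x_i)=2\eta\|x_i\|^2$ for $i\ge1$. So a small $\eta$ gives (iii) for every
$\Lambda$. Fix such an $\eta$.

If $x\in E_-$ and $K(s)x=0$, then $|\mathsf ax|^2+s|\mathsf bx|^2\ge0$ by
\eqref{eq:square}. By compactness there is thus a $\Lambda$ for which
$P_s(x)\ge\eta\|x\|^2$ whenever $-R\le s\le0$ and $x\in E_-$. For $s\ge0$ and
$x\in E$ we have $P_s(x)\ge2\eta\|x\|^2+\Lambda\|K(s)x\|^2$. Since
$|\partial_sP_s(x)|$ is at most a constant times $\|x\|^2+\|K(s)x\|^2$, and $K$ is
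bounded on $[-R,0]$, item (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Fix $k\ge1$ and take the data of Lemma \ref{lem:quadratic}. Choose an integer
$\nu\ge1$ with $e^{C_0/\nu}\le(1+\varepsilon)^2$. Let $H_k$ be the orthogonal sum,
over integers $t\ge-\nu R$, of the spaces $E_{t/\nu}$ with the inner products
$P_{t/\nu}$. Let $T_k$ send a vector in summand $t$ to the same vector in summand
$t+1$.

For $x$ in summand $t$ we have $\|T_k^nx\|^2=P_{(t+n)/\nu}(x)$, a quadratic in $n$.
By (i),
\[
 (1+\varepsilon)^{-2s}P_{t/\nu}(x)\le P_{(t+s)/\nu}(x)
 \le(1+\varepsilon)^{2s}P_{t/\nu}(x)\qquad(s\ge0).
\]
So $T=\bigoplus_kT_k$ is a $3$-isometry with $\|T\|\le1+\varepsilon$ and
$Q(T,s)\succeq(1+\varepsilon)^{-2s}I$ for $s\ge0$.

In $H_k$ let $y_i$ be the vector $x_i$ placed in summand $\nu s_i$, and put
$d_i=\nu(s_0-s_i)$. Then $T^{d_i}y_i$ is $x_i$ placed in summand $\nu s_0$, so (ii)
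gives \eqref{eq:relation}. By (iii), $\|y_0\|\ge1$ and $\sum_{i\ge1}\|y_i\|\le1/k$.
If $T$ were similar to a part of $N+Z$ as in Lemma \ref{lem:ineq}, with
$Z^{k_0+1}=0$, then we would have $1\le C/k$ for every $k\ge k_0$. This is
impossible.
\end{proof}

\begin{remark}\label{rem:models}
Let $\mathfrak J$ be the class of operators similar to a part of a Jordan operator.
It is closed under similarity, restriction to invariant subspaces, finite direct sums
and tensor products. It is also closed under adding a commuting nilpotent. Indeed, if
$Z$ commutes with $A$ and $Z^{k+1}=0$, then $h\mapsto(Z^jh)_{j=0}^k$ intertwines $A+Z$
with $A\otimes I+I\otimes S_k$, where $S_k$ is the backward shift on $\bC^{k+1}$.

The class also contains all Sobolev models of finite order. Let $\mu$ be a positive
operator-valued measure on the closed disc, and give vector-valued polynomials the
norm of $\Gamma_0f=(f,f',\dots,f^{(k)})$ in $L^2(\mu)$. Suppose multiplication by $z$
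extends to a bounded operator $A$ on the completion. Let $N$ be multiplication by $z$
on $L^2(\mu)$ and put $\Gamma_{j+1}=\Gamma_jA-N\Gamma_j$. Each step lowers the order
of differentiation, so $\Gamma_{k+1}=0$. Thus $(\Gamma_j)_{j=0}^k$ is bounded below
and intertwines $A$ with $N\otimes I+I\otimes S_k$.

In particular $\mathfrak J$ contains the Dirichlet models of \cite{Ri,O,GGR}. It
contains every $2$-isometry, since such an operator is the direct sum of a unitary
and a model from \cite{O}. The $3$-isometry of Theorem \ref{thm:no} lies outside
$\mathfrak J$, so none of these constructions produces it.
\end{remark}

\end{document}
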